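# The Dodecahedral Inequality at Every Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article compares a Voronoi cell in a three-dimensional packing of unit balls with the concentric regular dodecahedron of inradius $1$. Every sphere about the common center meets the cell in at least as much area as it meets the dodecahedron. Outside every such sphere, the cell has at least as much surface area as the dodecahedron. The first statement solves the truncated dodecahedral problem of Bezdek and Lángi, and it extends the dodecahedral theorem to spherical $3$-space.

## 1. Introduction

A *packing* is a set $\Lambda\subset\mathbb R^3$ whose points have mutual distances at least $2$. Assume that $0\in\Lambda$. The Voronoi cell at the origin is
$$\Omega=\{x : |x|\le |x-v| \text{ for all } v\in\Lambda\}.$$
Let $B(r)$ be the closed ball of radius $r$ about $0$, and let $D$ be a regular dodecahedron circumscribed about $B(1)$. The polyhedron $D$ is itself a Voronoi cell. Its edges and its vertices lie at distances
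$$m=\sqrt{(5-\sqrt5)/2}=1.17557\ldots,\qquad t=\sqrt3\tan(\pi/5)=1.25840\ldots$$
from the origin.

The dodecahedral theorem states that $\operatorname{vol}(\Omega)\ge\operatorname{vol}(D)$. This article shows that
$$\int_\Omega f(|x|)\,dx\ \ge\ \int_D f(|x|)\,dx$$
for *every* nonnegative measurable function $f$. No monotonicity is required of $f$. There is a companion inequality for surface area.

### 1.1 History

L. Fejes Tóth conjectured the volume inequality in 1943 [7]. His moment method treats cells with at most twelve faces [8]. Muder obtained non-sharp bounds for general cells by estimating one face at a time [13]. Hales and McLaughlin proved the conjecture in 1998 [12].

K. Bezdek proposed the stronger inequality $\operatorname{area}(\partial\Omega)\ge\operatorname{area}(\partial D)$ [1], and Hales proved it [9, 10]. That proof combines a weighted count of neighbors, called the local annulus inequality, with further inequalities verified by interval arithmetic.

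### 1.2 Truncation

Hales and McLaughlin bound the volume of a subset $\Omega_{trunc}$ of the cell. It consists of $\Omega\cap B(t)$ together with the parts of $\Omega$ in certain tetrahedra. The later proof of Hales applies to $\Omega\cap B(\sqrt2)$.

Bezdek and Lángi [3, Problem 4] asked whether
$$\operatorname{vol}(\Omega\cap B(r))\ge\operatorname{vol}(D\cap B(r))\qquad(1<r\le t).\tag{1}$$
In 2024 they proved (1) for $r\le m$ [4]. In that range the twelve caps that $D$ cuts from $B(r)$ do not overlap, so it is enough to add up the sizes of caps. They left open the range $m<r\le t$, where overlaps must be accounted for. This article proves (1) in the whole range. In fact, it proves the same inequality between the derivatives of the two sides.

### 1.3 Relation to earlier methods

The plan of summing a sharp local inequality against the local annulus inequality is due to Hales [10]. Here the local pieces are whole faces, as in Muder's work. Lemma 4.1 is a linearized form of Fejes Tóth's moment inequality for a polygon. Section 7.1 follows the argument of [4]. The main new steps are an estimate for faces with six or more sides near the origin (Section 5) and a rescaling that compares faces at different heights (Section 6).

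## 2. Outline

### 2.1 Formulation

For a subset $X$ of $\partial\Omega$, or of a plane that misses the origin, let $\operatorname{sol}(X)$ be the area of its radial projection to the unit sphere.

**Theorem 2.1.** *Let $\Omega$ be a bounded Voronoi cell of a packing. For every $r>0$,*
$$\operatorname{sol}(\partial\Omega\setminus B(r))\ \ge\ \operatorname{sol}(\partial D\setminus B(r)),\tag{a}$$
$$\operatorname{area}(\partial\Omega\setminus B(r))\ \ge\ \operatorname{area}(\partial D\setminus B(r)).\tag{b}$$
*If equality holds in (a) or (b) for a single $r\in(m,t)$, then $\Omega$ is a rotation of $D$.*

The left side of (a), multiplied by $r^2$, is the area of the part of the sphere $\partial B(r)$ interior to $\Omega$. Part (b) implies that $D$ minimizes $\int_{\partial\Omega}f(|x|)\,dA$ for every nonnegative nondecreasing $f$. The theorem of Hales is the case of constant $f$.

**Corollary 2.2.** *For every Voronoi cell $\Omega$, bounded or not, and every measurable $f\ge0$,*
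$$\int_\Omega f(|x|)\,dx\ge\int_D f(|x|)\,dx .$$
*Suppose that the right side is finite and that $f$ does not vanish almost everywhere on $(m,t)$. Then equality holds only for rotations of $D$.*

The indicator function of $[0,r]$ gives (1). The case $r=t$ implies the main theorem of [12], because $\Omega\cap B(t)\subset\Omega_{trunc}$. A Gaussian $f$ shows that $D$ has the least Gaussian measure among Voronoi cells, for every variance.

**Corollary 2.3.** *In a packing of the unit sphere $S^3$ by balls of radius $\varepsilon<\pi/2$, each Voronoi cell has volume at least that of the regular spherical dodecahedron of inradius $\varepsilon$. The bound is attained for every $\varepsilon\le\pi/10$.*

The case $\varepsilon=\pi/10$ follows from Böröczky's simplex bound [5]. To the best of my recollection, the statement for $\varepsilon<\pi/10$ is conjectured in Bezdek's survey [2].

### 2.2 Proof outline

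The essential range is $m<r<t$. For each face, the solid angle outside $B(r)$ is bounded below by a linear expression in the total solid angle and the height of the face. There is a similar bound for area. Both are exact for a face of $D$.

A face with at most five sides near the origin is rescaled to height $1$ and compared with the regular pentagon. If a face has six or more such sides, the packing condition forces some of its corners well outside $B(t)$. The local annulus inequality then controls the sum over the faces.

## 3. Computation

Two computer-assisted theorems are quoted. Set
$$L(h)=\frac{1.26-h}{0.26}.$$

**Theorem 3.1** (local annulus inequality [9, 10]; formally verified in [11]). *If $W$ is a packing contained in $\{v: 2\le|v|\le2.52\}$, then $\sum_{v\in W}L(|v|/2)\le12$.*

**Theorem 3.2** (Hales [9], [10, Theorem 2]). *Every bounded Voronoi cell of a packing satisfies $\operatorname{area}(\partial\Omega)\ge\operatorname{area}(\partial D)$.*

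Part (a) of Theorem 2.1 and both corollaries use only Theorem 3.1. Part (b) also uses Theorem 3.2 when $r^2<3/2$, so it extends that theorem without giving a new proof of it. The remaining numerical work is the evaluation of a few explicit constants.

## 4. Comparison with the Pentagon

A radius $r\in(m,t)$ is fixed throughout Sections 4–6. This section makes no use of the packing condition.

### 4.1 Excess and shortfall

Let $F$ be a convex polygon in a plane at distance $h$ from the origin, and let $o$ be the point of that plane nearest to the origin. Call $h$ the *height* of $F$. Call $F$ *admissible* if $1\le h<r$ and $o$ is in the relative interior of $F$. A side of $F$ is *near* if the line containing it has distance less than $t$ from the origin.

For admissible $F$, let $\beta$ be the polar angle about $o$. Let $\rho=\rho(\beta)$ be the distance *from the origin* to the boundary point of $F$ in direction $\beta$. Put
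$$w_1(\rho)=-1/\rho,\qquad w_2(\rho)=\rho^2/2 .$$
For $j=1,2$, define the *excess* and the *shortfall*
$$E_j(F)=\int_0^{2\pi}\bigl(w_j(\rho)-w_j(r)\bigr)_+d\beta,\qquad I_j(F)=\int_0^{2\pi}\bigl(w_j(r)-w_j(\rho)\bigr)_+d\beta,$$
where $s_+=\max(s,0)$. A sector of angle $d\beta$ has solid angle $(1-h/\rho)\,d\beta$ and area $\frac12(\rho^2-h^2)\,d\beta$. Hence
$$\begin{aligned}
\operatorname{sol}(F\setminus B(r))&=hE_1,&\qquad \operatorname{sol}(F)&=2\pi(1-h/r)+h(E_1-I_1),\\
\operatorname{area}(F\setminus B(r))&=E_2,& \operatorname{area}(F)&=\pi(r^2-h^2)+E_2-I_2 .
\end{aligned}\tag{2}$$

Let $P$ be a face of $D$. It has height $1$, inradius $x_D=\sqrt{m^2-1}$, and half-side $y_D=\sqrt{t^2-m^2}=x_D\tan(\pi/5)$. Define
$$\lambda_1=\sqrt{\frac{1-m^2/r^2}{1-m^2/t^2}},\qquad \lambda_2=\sqrt{\frac{r^2-m^2}{t^2-m^2}},\qquad q_j=1-\lambda_j .$$
These numbers lie in $(0,1)$. Set
$$c_j=\lambda_jE_j(P)+q_jI_j(P).$$

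### 4.2 At most five near sides

**Lemma 4.1.** *Let $F$ be admissible of height $1$, with at most five near sides. For $j=1,2$,*
$$\lambda_jE_j(F)+q_jI_j(F)\ge c_j .$$
*Equality holds only if $F$ is a rotation of $P$.*

*Proof.* Drop the index $j$. Put $a=w(r)$ and $b=w(t)$, and define $a_0<a$ by $a=\lambda b+qa_0$. Let
$$V(s)=\lambda(s-a)_++q(a-s)_+ ,$$
so that $\lambda E+qI=\int V(w(\rho))\,d\beta$. Since $V(a_0)=V(b)$, the function
$$K(s)=(V(b)-V(s))_+=\lambda(b-s)_+-(a-s)_++q(a_0-s)_+$$
is positive exactly on $(a_0,b)$.

Consider a line in the plane of $F$ at distance $x>0$ from $o$. Its distance from the origin is $\eta=\sqrt{1+x^2}$. Along the line, $\rho^2=1+x^2\sec^2\beta$, where $\beta$ is measured from the perpendicular. Set
$$J(x)=\int_0^{\pi/2}K(w(\rho))\,d\beta .$$
This vanishes when $\eta\ge t$. We claim that $J$ has its unique maximum at $x_D$.

Assume $\eta<t$. For $s\le b$, put
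$$g(s)=-\frac{\partial}{\partial x}\int_0^{\pi/2}(s-w(\rho))_+\,d\beta .$$
Then $g(s)=0$ for $s\le w(\eta)$. Under the substitution $y=x\tan\beta$, the form $\partial_xw(\rho)\,d\beta$ becomes $(\eta^2+y^2)^{-3/2}dy$ if $j=1$, and $dy$ if $j=2$. Integration gives, for $s\ge w(\eta)$,
$$g(s)=\eta^{-2}\sqrt{1-\eta^2s^2}\quad(j=1),\qquad g(s)=\sqrt{2s-\eta^2}\quad(j=2).$$
In both cases $g$ is strictly concave on $[w(\eta),b]$. Moreover,
$$J'(x)=g(a)-\lambda g(b)-q\,g(a_0).$$
There are two cases.

- If $w(\eta)\le a_0$, then $J'(x)>0$ by strict concavity.
- If $w(\eta)\ge a_0$, then $J'(x)$ has the sign of $g(a)/g(b)-\lambda$. The ratio $g(a)/g(b)$ is a constant multiple of $\sqrt{(r^2-\eta^2)_+/(t^2-\eta^2)}$. It strictly decreases for $\eta<r$ and vanishes afterwards. By the definition of $\lambda$, it equals $\lambda$ at $\eta=m$. Thus $J'(x)$ has the sign of $m-\eta$.

If $a_0\ge w(m)$, the two cases would conflict at the value $\eta\in[m,r)$ with $w(\eta)=a_0$. Hence $a_0<w(m)$, and the claim follows.

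Now $V\ge V(b)-K$. Each near side of $F$ contributes at most $2J(x_D)$ to the integral of $K(w(\rho))$, and the other sides contribute nothing. Therefore
$$\lambda E(F)+qI(F)\ge2\pi V(b)-10J(x_D).$$
Equality holds for $P$, because $w(\rho)\in[a_0,b]$ on its boundary and each of its sides is a full chord of $B(t)$. So the right side is $c_j$.

Equality for $F$ requires five sides at distance $x_D$ from $o$, each containing a full chord of $B(t)$. These chords subtend a total angle of $2\pi$ at $o$, so $F$ is a rotation of $P$. ∎

### 4.3 The size of the constants

**Lemma 4.2.** *For $j=1,2$, we have $c_j<2.27\,\lambda_j\bigl(w_j(t)-w_j(r)\bigr)$.*

*Proof.* Keep the notation of the previous proof. Along a half-side of $P$, write $\rho^2=m^2+y^2$ with $0\le y\le y_D$. Introduce the parameter
$$\zeta=\frac{t\,y}{y_D\,\rho}\quad(j=1),\qquad \zeta=\frac{y}{y_D}\quad(j=2).$$
It increases from $0$ to $1$, and it equals $\lambda$ where $\rho=r$.

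The quantity $w(\rho)$ is an increasing convex function of $\zeta^2$. Indeed, it is affine for $j=2$, and it is $-m^{-1}\sqrt{1-\zeta^2y_D^2/t^2}$ for $j=1$. Comparing slopes of chords gives
$$\frac{|w(\rho)-a|}{b-a}\le\frac{|\zeta^2-\lambda^2|}{1-\lambda^2}.$$
Hence $V(w(\rho))\le\lambda(b-a)\psi(\zeta)$, where
$$\psi(\zeta)=\frac{\lambda^2-\zeta^2}{\lambda(1+\lambda)}\quad(\zeta\le\lambda),\qquad \psi(\zeta)=\frac{\zeta^2-\lambda^2}{1-\lambda^2}\quad(\zeta\ge\lambda).$$
Direct integration yields
$$\int_0^1\psi\,d\zeta=\frac13,\qquad\int_0^1\zeta^2\psi\,d\zeta=\frac15-\frac{2\lambda^2}{15}\ge\frac1{15}.$$
There are ten half-sides. It remains to show that $N=10\int_0^1\psi\,\frac{d\beta}{d\zeta}\,d\zeta$ is less than $2.27$.

For $j=1$, the function $\rho^3/(\rho^2-1)$ decreases on $1<\rho<\sqrt3$, so
$$\frac{d\beta}{d\zeta}=\frac{x_Dy_D}{t\,m^2}\cdot\frac{\rho^3}{\rho^2-1}\le\frac{m\,y_D}{t\,x_D}=\frac m{\sqrt3}.$$
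Thus $N\le10m/(3\sqrt3)=2.262\ldots$.

For $j=2$, put $k=\tan(\pi/5)$. Then $\tan\beta=k\zeta$, and
$$\frac{d\beta}{d\zeta}=\frac{k}{1+k^2\zeta^2}\le k\bigl(1-\zeta^2\sin^2(\pi/5)\bigr).$$
Thus $N\le10k\bigl(\frac13-\frac1{15}\sin^2(\pi/5)\bigr)=2.254\ldots$. ∎

## 5. Geometry of Voronoi Faces

This section shows that a Voronoi face with six or more near sides has a large excess. The cell $\Omega$ is assumed to be bounded.

### 5.1 Circumcenters

The following fact is standard.

**Lemma 5.1.** *Let $S\subset\Lambda$ be affinely independent, with $0\in S$ and at least two points. Let $z$ be its circumcenter in its affine hull. If $|z|<\sqrt2$, then $|u-z|>|z|$ for every $u\in\Lambda\setminus S$. In particular, $z\in\Omega$.*

*Proof.* If $u,u'\in\Lambda$ are distinct and both lie within distance $|z|$ of $z$, then
$$(u-z)\cdot(u'-z)\le|z|^2-2<0.\tag{3}$$
The vectors $u-z$ with $u\in S$ satisfy a nontrivial linear relation. Move the terms with negative coefficients to the other side. By (3), the two equal sides have nonpositive inner product, so both vanish. Hence there is a nontrivial relation with nonnegative coefficients. A further point of $\Lambda$ within distance $|z|$ of $z$ would give a vector whose inner product with every nonzero term of this relation is negative. This is impossible. ∎

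Let $F$ be a face of $\Omega$ of height $h<r$. It lies on the bisector of $0$ and some $v\in\Lambda$, with $o=v/2$ and $h=|v|/2\ge1$. Lemma 5.1 with $S=\{0,v\}$ shows that $F$ is admissible.

Each side of $F$ lies on the line equidistant from $0$, $v$ and some $u\in\Lambda$. Its outward normal in the plane of $F$ is a positive multiple of the component of $u$ orthogonal to $v$. The point of this line nearest to the origin is the circumcenter of $\{0,v,u\}$; call it the *foot* of the side. By Lemma 5.1, the foot of a near side lies in the relative interior of that side.

### 5.2 Two near sides

Note that $t^2=15-6\sqrt5=1.583592\ldots$. Define an acute angle $\theta_*$ by
$$\tan^2(\theta_*/2)=T_*=2-t^2 .$$
Then $\cos\theta_*=0.41202\ldots$, while $\cos1.146=0.41213\ldots$. Thus $\theta_*>1.146$, and
$$6\theta_*-2\pi>0.592.\tag{4}$$

In this subsection, fix two near sides of $F$ whose outward unit normals $n_1,n_2$ make an angle $\theta<\theta_*$. Put $T=\tan^2(\theta/2)<T_*$. Let $u_1,u_2\in\Lambda$ define these sides, and let $z_i=o+x_in_i$ be their feet. Let $z$ be the intersection of their lines; it is the circumcenter of $\{0,v,u_1,u_2\}$. Write $p=|z-o|$ and $R=|z|$, so that $R^2=h^2+p^2$.

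Each foot is interior to its side, so $x_1\cos\theta<x_2$ and $x_2\cos\theta<x_1$. Equivalently, $z-o$ is a positive combination of $n_1$ and $n_2$. It therefore divides $\theta$ into positive angles $\theta_1,\theta_2$, with $x_i=p\cos\theta_i$. One of these angles is at most $\theta/2$, and $x_i^2<t^2-h^2$. Hence $p^2<(t^2-h^2)(1+T)$, and
$$R^2<t^2+(t^2-1)T<2.\tag{5}$$
By Lemma 5.1, $z\in F$. The segments $[z_1,z]$ and $[z_2,z]$ thus lie on the boundary of $F$.

**Lemma 5.2.** *The product $\tau=\tan\theta_1\tan\theta_2$ satisfies $2-R^2\le\tau\le T$.*

*Proof.* The upper bound follows from
$$\frac{1-\tau}{1+\tau}=\frac{\cos\theta}{\cos(\theta_1-\theta_2)}\ge\cos\theta=\frac{1-T}{1+T}.$$

For the lower bound, put $\gamma=2-R^2>0$. Choose an orthonormal basis whose first vector points along $z-o$ and whose third points along $v$. Then
$$0-z=(-p,0,-h),\qquad v-z=(-p,0,h),\qquad u_i-z=(X_i,Y_i,Z_i).$$
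The vector $(X_i+p,Y_i,0)$ is a positive multiple of $n_i$. So $Y_1Y_2<0$ and $\tan\theta_i=|Y_i|/(X_i+p)$.

By (3), these four vectors have pairwise inner products at most $-\gamma$. Setting $s_i=pX_i-\gamma$, we obtain
$$s_i\ge h|Z_i|\ge0,\qquad |Y_1Y_2|\ge\gamma+X_1X_2-s_1s_2/h^2 .$$
Put $d=\gamma+p^2=2-h^2$, so that $0<d\le1$. Then
$$\tau=\frac{p^2|Y_1Y_2|}{p^2(X_1+p)(X_2+p)}\ge\frac{\gamma d+\gamma(s_1+s_2)+(1-p^2/h^2)s_1s_2}{d^2+d(s_1+s_2)+s_1s_2}.$$
Since $d\le1$ and $1-p^2/h^2\ge d-p^2=\gamma$, each term of the numerator is at least $\gamma$ times the corresponding term of the denominator. ∎

In particular, $\theta\le\pi/3$ forces $R\ge\sqrt{5/3}$. This is the constant in Böröczky's theorem on closest packings [6]. The next lemma converts the bound on $R$ into a bound on the excess.

**Lemma 5.3.** *For $j=1,2$, the directions between $n_1$ and $n_2$ contribute at least*
$$3.84\,(\theta_*-\theta)\bigl(w_j(t)-w_j(r)\bigr)$$
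*to the integral $E_j(F)$.*

*Proof.* Lemma 5.2 gives $R^2\ge2-\tau>t^2$. Put
$$\kappa=\frac{R^2-t^2}{p^2},\qquad \varphi_i=\kappa\cot\theta_i .$$
Since $p^2\sin^2\theta_i=R^2-|z_i|^2>R^2-t^2$, we have $\varphi_i\le\sin\theta_i\cos\theta_i\le\theta_i$.

On the segment $[z_i,z]$, measure $\beta\in[0,\theta_i]$ from the foot. Then
$$\frac{d\,w_1(\rho)}{d\beta}=\frac{\rho^2-h^2}{\rho^3}\tan\beta,\qquad\frac{d\,w_2(\rho)}{d\beta}=(\rho^2-h^2)\tan\beta .$$
Both derivatives increase with $\beta$, because $\rho^2<2<3h^2$. So $w_j(\rho)$ lies above its tangent line at $\beta=\theta_i$. Its mean over $[\theta_i-\varphi_i,\theta_i]$ is therefore at least
$$-\frac1R-\frac{R^2-t^2}{2R^3}\ge-\frac1t\quad(j=1),\qquad\frac{R^2}2-\frac{R^2-t^2}2=\frac{t^2}2\quad(j=2).$$
Hence the two intervals contribute at least $(\varphi_1+\varphi_2)(w_j(t)-w_j(r))$ to $E_j(F)$.

It remains to bound $\varphi_1+\varphi_2$. From $h\ge1$ and $R^2\ge2-\tau$,
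$$\kappa\ge\frac{R^2-t^2}{R^2-1}\ge\frac{T_*-\tau}{1-\tau}.$$
Also $\cot\theta_1+\cot\theta_2=(1-\tau)\tan\theta/\tau$. Using $\tau\le T$, we get
$$\varphi_1+\varphi_2\ge\Bigl(\frac{T_*}T-1\Bigr)\tan\theta=(1+T_*)\,\frac{\cos\theta-\cos\theta_*}{1-\cos\theta}\,\tan\theta\ge(1+T_*)\Bigl(1+\frac1{\cos\theta}\Bigr)(\theta_*-\theta).$$
The last step uses $\cos\theta-\cos\theta_*\ge(\theta_*-\theta)\sin\theta$.

Finally, (5) and $2-R^2\le T$ give $T>(2-t^2)/t^2$; that is, $\cos\theta<t^2-1$. The coefficient of $\theta_*-\theta$ is thus at least
$$\frac{(3-t^2)\,t^2}{t^2-1}=3.843\ldots.\qquad∎$$

### 5.3 Six near sides

**Lemma 5.4.** *If a face $F$ of $\Omega$ has height $h<r$ and at least six near sides, then $\lambda_jE_j(F)>c_j$ for $j=1,2$.*

*Proof.* The normals of the near sides divide the circle of directions into at least six arcs. Their lengths $\theta$ add up to $2\pi$, so
$$\sum(\theta_*-\theta)_+\ge6\theta_*-2\pi .$$
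Apply Lemma 5.3 to each arc shorter than $\theta_*$. By (4) and $3.84\cdot0.592>2.27$,
$$E_j(F)>2.27\bigl(w_j(t)-w_j(r)\bigr).$$
The result follows from Lemma 4.2. ∎

## 6. The Main Estimate

For $1\le h<r$, set
$$\ell_1(h)=\frac{r-h}{r-1},\qquad\ell_2(h)=\frac{r^2-h^2}{r^2-1}=\frac{r+h}{r+1}\,\ell_1(h).$$
Then $0<\ell_1\le\ell_2\le1$. Define
$$G_1=q_1\operatorname{sol}(P)-\operatorname{sol}(P\setminus B(r)),\qquad G_2=q_2\operatorname{area}(P)-\operatorname{area}(P\setminus B(r)).$$
By (2),
$$G_1=2\pi q_1(1-1/r)-c_1,\qquad G_2=\pi q_2(r^2-1)-c_2 .$$
Both constants are positive. To see this, apply Lemma 4.1 to a small triangle, for which $E_j=0$, $I_1<2\pi(1-1/r)$ and $I_2<\pi(r^2-1)$.

**Theorem 6.1.** *Let $m<r<t$, and let $F$ be a face of height $h<r$ of a bounded Voronoi cell. Then*
$$\operatorname{sol}(F\setminus B(r))\ge q_1\operatorname{sol}(F)-G_1\ell_1(h),\tag{6}$$
$$\operatorname{area}(F\setminus B(r))\ge q_2\operatorname{area}(F)-G_2\ell_2(h).\tag{7}$$
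*If $r^2\ge3/2$, then (6) improves to*
$$h^{-1}\operatorname{sol}(F\setminus B(r))\ge q_1\operatorname{sol}(F)-G_1\ell_1(h).\tag{8}$$
*When $h=1$, equality in any of these implies that $F$ is a rotation of $P$.*

*Proof.* By (2), the three inequalities are respectively equivalent to
$$h(\lambda_1E_1+q_1I_1)\ge\ell_1c_1,\tag{6$'$}$$
$$\lambda_2E_2+q_2I_2\ge\ell_2c_2,\tag{7$'$}$$
$$(1-q_1h)E_1+q_1hI_1\ge\ell_1c_1.\tag{8$'$}$$

If $r^2\ge3/2$, then
$$\lambda_1^2\ge\frac{1-2m^2/3}{1-m^2/t^2}=0.618\ldots,$$
so $q_1<1/4$. In that case
$$(1-q_1h)(r+h)-\lambda_1(r+1)=(h-1)\bigl(1-q_1(r+h+1)\bigr)\ge0,$$
and therefore
$$1-q_1h\ \ge\ (1-q_1h)\ell_2\ \ge\ \lambda_1\ell_1.\tag{9}$$

*Case 1: $F$ has at least six near sides.* Lemma 5.4 gives (6′) and (7′) with strict inequality. Together with (9), it gives (8′) with strict inequality.

*Case 2: $F$ has at most five near sides.* Dilate $F$ about $o$ by the factor $\ell_2^{-1/2}$, and then translate it perpendicularly to height $1$. Call the result $\tilde F$, and mark its data with tildes. The distances of corresponding points from the origin satisfy
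$$\rho^2-r^2=\ell_2(\tilde\rho^2-r^2).\tag{10}$$
Hence $\tilde\rho<t$ implies $\rho<t$. So $\tilde F$ has at most five near sides, and Lemma 4.1 applies to it.

By (10), $E_2=\ell_2\tilde E_2$ and $I_2=\ell_2\tilde I_2$. This proves (7′).

Equation (10) also gives
$$\Bigl|\frac1\rho-\frac1r\Bigr|=\ell_2\,\frac{\tilde\rho(\tilde\rho+r)}{\rho(\rho+r)}\,\Bigl|\frac1{\tilde\rho}-\frac1r\Bigr| .$$
Where $\rho\ge r$, we have $\tilde\rho\ge\rho$. Thus
$$E_1\ge\ell_2\tilde E_1.\tag{11}$$
Where $\rho<r$, we have $\rho^2-\tilde\rho^2=(1-\ell_2)(r^2-\tilde\rho^2)\le h^2-1$ and $\rho+\tilde\rho\ge h+1$. Hence $\rho-\tilde\rho\le h-1$, which implies
$$\frac\rho{\tilde\rho}\le h,\qquad\frac{\rho+r}{\tilde\rho+r}\le\frac{h+r}{1+r}.$$
Thus
$$hI_1\ge\ell_1\tilde I_1.\tag{12}$$
By (11) and (12), the left side of (6′) is at least $\ell_1(\lambda_1\tilde E_1+q_1\tilde I_1)\ge\ell_1c_1$. With (9), the same bound holds for the left side of (8′).

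If $h=1$, then $\tilde F=F$, and the equality statement comes from Lemma 4.1. ∎

## 7. Summation over the Faces

This section proves Theorem 2.1. For $r\le1$, both sides of (a) are $4\pi$, and (b) is Theorem 3.2. For $r\ge t$, the right sides vanish. So assume $1<r<t$, and define $\ell_1,\ell_2$ by the formulas of Section 6.

Since $r<1.26$, we have $\ell_1(h)\le L(h)$. If $r^2\le3/2$, then $1-\ell_2(h)\ge4(h-1)$, so $\ell_2(h)\le L(h)$ as well. Both comparisons are strict for $h>1$. Write $h_F$ for the height of a face $F$. Theorem 3.1 gives
$$\sum_{h_F<r}\ell_1(h_F)\le12,\qquad\text{and}\qquad\sum_{h_F<r}\ell_2(h_F)\le12\quad\text{if }r^2\le3/2.\tag{13}$$
In either inequality, equality means that there are exactly twelve terms and that each has $h_F=1$.

### 7.1 Radii up to the midradius

Let $1<r\le m$. The plane of a face of height $h<r$ meets $B(r)$ in a disk of solid angle $2\pi(1-1/r)\ell_1(h)$ and area $\pi(r^2-1)\ell_2(h)$. By (13),
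$$\operatorname{sol}(\partial\Omega\cap B(r))\le24\pi(1-1/r),\qquad\operatorname{area}(\partial\Omega\cap B(r))\le12\pi(r^2-1).$$
Both are equalities for $D$, whose faces contain their disks. Passing to complements gives (a). With Theorem 3.2, it also gives (b).

### 7.2 Solid angle

Let $m<r<t$. A face with $h_F\ge r$ satisfies
$$\operatorname{sol}(F\setminus B(r))=\operatorname{sol}(F)>q_1\operatorname{sol}(F).$$
Add these inequalities to (6) for the remaining faces. By (13) and $G_1>0$,
$$\operatorname{sol}(\partial\Omega\setminus B(r))\ge4\pi q_1-12G_1=12\operatorname{sol}(P\setminus B(r)).$$
This is (a).

In the case of equality, no face has $h_F\ge r$, and there are exactly twelve faces, all of height $1$. By Theorem 6.1 each is a rotation of $P$. Hence $\Omega$ is a rotation of $D$.

### 7.3 Area

First let $m<r<\sqrt{3/2}$. Sum (7) in the same way, and use (13) and Theorem 3.2:
$$\operatorname{area}(\partial\Omega\setminus B(r))\ge q_2\operatorname{area}(\partial\Omega)-12G_2\ge12\bigl(q_2\operatorname{area}(P)-G_2\bigr)=12\operatorname{area}(P\setminus B(r)).$$
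This is (b). The equality case is settled as in Section 7.2.

Now let $\sqrt{3/2}\le r<t$. Put $\hat h_F=\min(h_F,t)$, and define
$$U(s)=\sum_F\frac{\operatorname{sol}(F\setminus B(s))}{\hat h_F}\qquad(r\le s<t).$$
Repeat Section 7.2 at the radius $s$, with (8) in place of (6). For the faces with $h_F\ge s$, use $1/\hat h_F\ge1/t>1/4>q_1$. The result is
$$U(s)\ge\operatorname{sol}(\partial D\setminus B(s)),\tag{14}$$
with equality only for rotations of $D$.

At a point $x\in F$, the ratio of the area element to the solid angle element is $|x|^3/h_F$. This is at least $\min(|x|,t)^3/\hat h_F$: the claim is clear for $h_F\le t$, and for $h_F>t$ it follows from $|x|\ge h_F$. Integration over $\partial\Omega\setminus B(r)$ gives
$$\operatorname{area}(\partial\Omega\setminus B(r))\ge r^3U(r)+3\int_r^ts^2U(s)\,ds .$$
This is an equality for $D$. So (14) gives (b), together with its equality case. The proof of Theorem 2.1 is complete. ∎

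**Remark 7.1.** The analogue of (1) for the surface area of $\Omega\cap B(r)$ is false. That area equals
$$4\pi r^2+\sum_F\int_{F\cap B(r)}\Bigl(1-\frac{r^2h_F}{|x|^3}\Bigr)dA .$$
Take $2/\sqrt3<r\le m$. For $D$, the integrals run over twelve full disks at height $1$. For the rhombic dodecahedron of the face-centered cubic packing, they run over such disks with some segments removed. On the removed segments $|x|^3\ge(2/\sqrt3)^3>r^2$, so the integrand is positive there. The rhombic dodecahedron therefore has the smaller value.

## 8. Consequences

### 8.1 Radial weights

*Proof of Corollary 2.2.* For a bounded cell, polar coordinates give
$$\int_\Omega f(|x|)\,dx=\int_0^\infty f(r)\,r^2\operatorname{sol}(\partial\Omega\setminus B(r))\,dr .$$
The inequality and its equality case follow from Theorem 2.1(a).

If $\Omega$ is unbounded, enlarge $\Lambda$ to a packing to which no further point outside $B(3)$ can be added, using only points outside $B(3)$. The new cell is bounded, is contained in $\Omega$, and agrees with $\Omega$ in $B(3/2)$. It reaches the sphere of radius $3/2>t$, so it is not a rotation of $D$. Apply the bounded case to it. ∎

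### 8.2 Spherical space

*Proof of Corollary 2.3.* Let $e\in S^3$ be the center of the given cell, and identify the tangent space at $e$ with $\mathbb R^3$. Write the other centers as $\exp_e(d_iu_i)$, with $|u_i|=1$ and $2\varepsilon\le d_i\le\pi$. The exponential map of the sphere does not increase distances. Hence $0$ and the points $d_iu_i/\varepsilon$ form a Euclidean packing. Its cell at the origin is
$$\Omega=\{x:x\cdot u_i\le h_i\text{ for all }i\},\qquad h_i=d_i/(2\varepsilon)\ge1 .$$

Put $k=\tan\varepsilon$, and parametrize the open hemisphere about $e$ by
$$\Gamma(x)=\frac{e+kx}{\sqrt{1+k^2|x|^2}} .$$
The point $\Gamma(x)$ lies in the spherical cell exactly when $k\,x\cdot u_i\le\tan(d_i/2)$ for every $i$ with $d_i<\pi$. By convexity of the tangent function,
$$\tan(d_i/2)=\tan(h_i\varepsilon)\ge h_ik .$$
So the spherical cell contains $\Gamma(\Omega)$.

The map $\Gamma$ pulls spherical volume back to the radial measure $k^3(1+k^2|x|^2)^{-2}dx$. By Corollary 2.2, the volume of $\Gamma(\Omega)$ is at least that of $\Gamma(D)$. The set $\Gamma(D)$ is the regular spherical dodecahedron of inradius $\varepsilon$.

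For sharpness, place twelve centers at distance $2\varepsilon$ from $e$, in the directions of the face normals of $D$. The cell of $e$ is then $\Gamma(D)$. Adjacent normals have inner product $1/\sqrt5$, so the balls form a packing provided that
$$\cos^2 2\varepsilon+\frac{\sin^2 2\varepsilon}{\sqrt5}\le\cos2\varepsilon .$$
This condition reads $\cos2\varepsilon\ge1/(\sqrt5-1)=\cos(\pi/5)$, which holds for $\varepsilon\le\pi/10$. ∎
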